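\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bw}[2]{\genfrac{(}{)}{0pt}{1}{#1}{#2}}
\newcommand{\setA}{\mathbb{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\comp}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Src}{Src}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the right-quantum matrix-tree theorem]
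{A short proof of the right-quantum\\ matrix-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The matrix-tree theorem of Kirchhoff and Tutte was recently extended
by Han to the right-quantum algebra: a principal minor of the
Laplacian of a generic Manin matrix is a sum over rooted forests,
whose arcs are multiplied in the order of the Foata--Fuchs encoding.
We give a short self-contained proof of this theorem.  It removes one
leaf at a time and treats all total orders of the vertices in a single
induction.  Only two elementary properties of column determinants are
needed.  The same induction yields further admissible orderings of the
arcs, and the path expansion on which the original proof was built
becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many determinantal identities survive when the entries of the matrix
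commute only in part.  The model case is MacMahon's Master Theorem,
which Cartier and Foata \cite{CF} proved for partially commuting
entries, and Garoufalidis, L\^e and Zeilberger \cite{GLZ} for
\emph{right-quantum} matrices.  Other proofs of the quantum theorem
are due to Foata and Han \cite{FH}, Hai and Lorenz \cite{HL}, and
Konvalinka and Pak \cite{KP}.  At $q=1$, the case that concerns us,
these matrices are named after Manin \cite{Manin}; their linear
algebra is developed in \cite{CFR}.

The matrix-tree theorem \cite{Kirchhoff,Tutte}, which writes a
principal minor of a Laplacian as a sum over rooted forests, was added
to this list by Han \cite{Han}.  In the right-quantum algebra the
weight of a forest depends on the order of its arcs.  Han showed that
the theorem remains true if each forest is written in \emph{regular
form}, the order that underlies the proof of Cayley's formula by Foata
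and Fuchs \cite{FF}.  His proof, the only earlier one we know of, has
two stages.  The first introduces a family of auxiliary minors,
expands them along their first and last columns, and arrives, after a
cancellation and a resummation, at a \emph{path expansion} of the
Laplacian minor \cite[Section~5]{Han}.  The second factors the regular
forms at their first chain and reassembles them from slices of the
path expansions at the different vertices
\cite[Sections~4 and~6]{Han}.

In this paper we replace both stages by an induction on leaves.  We
compare the terms of the two sides that have a given multiset of
column indices.  The vertices missing from this multiset are the
leaves of every forest concerned.  If no vertex is missing, there is
no forest, and the minor contributes nothing because the rows of a
Laplacian sum to zero.  Otherwise let $u$ be the largest missing
vertex.  The arc leaving~$u$ then splits off on the right, from the
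minor and from each regular form alike, directly by their definitions.
What is left of a regular form is again a regular form, provided the
parent of~$u$ is now declared to be the largest vertex.  So the
induction closes as soon as the theorem is stated for every total
order of the vertices.

The tools are old.  Fixing the degrees and deleting a leaf is a
classical way to prove Cayley's formula \cite{Moon,Renyi}, and
deleting next the parent, whenever it has become a leaf, is the
procedure of one of Neville's codes \cite{Neville,CFP}.  The case with
no missing vertex is the multilinear part of the quantum Master
Theorem.  We prove it from the defining relations, by adapting the
matrix of operators of \cite[Section~2.2]{GLZ} and the addition of
columns of \cite{FH}.  The grading by column indices, and the fact that
it detects the leaves, are already used in \cite{Han}; so is the
statement for an arbitrary order, which is there a corollary of the
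main theorem.  What is new is to take that statement as the induction
hypothesis and to work at the last arc of the regular form.  No
expansion in paths is then required.  Like the original proof, ours is
not bijective.

The theorem and its two ingredients are stated in
Section~\ref{sec:main}.  The ingredients are established in
Sections~\ref{sec:lap} and~\ref{sec:reg}, and combined in
Section~\ref{sec:proof}.  Section~\ref{sec:cons}, on which the proof
does not depend, records two by-products.

\section{Definitions and main results}\label{sec:main}

\subsection{The right-quantum algebra}
We follow the notation of \cite{Han}.  Let $\setA=\{1,\dots,r\}$.  A
matrix $M=(M_{xa})_{x,a\in\setA}$ over a ring is a \emph{Manin matrix}
if
\begin{equation}\label{eq:manin}
[M_{xa},M_{ya}]=0,\qquad [M_{xa},M_{yc}]+[M_{xc},M_{ya}]=0
\end{equation}
whenever $x\neq y$ and $a\neq c$, the brackets denoting commutators.
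The \emph{right-quantum algebra}~$\calR$ is the $\mathbb{Z}$-algebra
generated by the \emph{biletters} $\bw{x}{a}$, $x,a\in\setA$, subject
only to the relations \eqref{eq:manin} for the matrix
$\B=\bigl(\bw{x}{a}\bigr)$.  The congruences of \cite{Han} are written
here as equalities in~$\calR$.

The \emph{bottom content} of a \emph{biword}
$\bw{x_1\cdots x_n}{a_1\cdots a_n}=\bw{x_1}{a_1}\cdots\bw{x_n}{a_n}$
is the multiset $\{a_1,\dots,a_n\}$.  Each defining relation is
homogeneous for the bottom content, which therefore grades~$\calR$.
We denote by $\comp{E}{\mu}$ the component of $E\in\calR$ of bottom
content~$\mu$.

The row sums $S_x=\sum_{a\in\setA}\bw{x}{a}$ commute, since for
$x\ne y$
\begin{equation}\label{eq:S}
[S_x,S_y]=\sum_a\bigl[\bw xa,\bw ya\bigr]
+\sum_{a<c}\Bigl(\bigl[\bw xa,\bw yc\bigr]+\bigl[\bw xc,\bw ya\bigr]\Bigr)=0.
\end{equation}
Put $S_X=\prod_{x\in X}S_x$.  For any matrix~$M$ and
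$J=\{j_1<\dots<j_m\}\subseteq\setA$, the principal submatrix~$M_J$ has
the \emph{column determinant}
\[
\det(M_J)=\sum_{\sigma\in\mathfrak{S}_J}\sgn(\sigma)\,
M_{\sigma(j_1)j_1}\cdots M_{\sigma(j_m)j_m},
\]
equal to~$1$ if $J=\varnothing$.  The part of the Laplacian minor is
played by the \emph{forest sum}
\begin{equation}\label{eq:Delta}
\Delta_J=\sum_{L\subseteq J}(-1)^{|L|}\det(\B_L)\,S_{J\setminus L}.
\end{equation}

\subsection{The main result}
Let $J\subseteq\setA$.  A map $b:J\to\setA$ is \emph{acyclic} if, for
every $v\in J$, the sequence $v,b(v),b^2(v),\dots$ eventually
leaves~$J$; its terms in~$J$ form the \emph{orbit} of~$v$.  Such a map
is a forest with arcs $v\to b(v)$ and roots in $\setA\setminus J$.  Its
leaves, or \emph{sources}, are the elements of
$\Src(b)=J\setminus b(J)$.  By following arcs backwards, one sees that
the orbits of the sources cover~$J$.

\begin{definition}\label{def:reg}
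Let $\pi$ be a total order of~$\setA$, and let $u_1,\dots,u_t$ be the
sources of an acyclic map $b:J\to\setA$, listed in the order~$\pi$.
Assign each letter of~$J$ to the first source whose orbit contains it.
Two orbits that meet coincide from then on, so the letters assigned to
a source~$u$ are $u,b(u),\dots,b^s(u)$ for some $s\ge0$.  The
\emph{chain} of~$u$ and the \emph{regular form} of~$b$ are the biwords
\[
\ch(u)=\bw{b^s(u)}{b^{s+1}(u)}\cdots\bw{b(u)}{b^2(u)}\bw{u}{b(u)},
\qquad
\Reg_\pi(b)=\ch(u_1)\cdots\ch(u_t).
\]
\end{definition}

\begin{theorem}[Han's right-quantum matrix-tree theorem]\label{thm:main}
For every total order~$\pi$ of~$\setA$ and all $J,K\subseteq\setA$, the
following identities hold in~$\calR$:
\begin{align}
\Delta_J&=\sum_{b:J\to\setA\ \mathrm{acyclic}}\Reg_\pi(b),
\label{eq:main}\\
\det(\B_K)&=\sum_{G\subseteq K}(-1)^{|G|}
\Bigl(\sum_{b:G\to\setA\ \mathrm{acyclic}}\Reg_\pi(b)\Bigr)
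S_{K\setminus G}.
\label{eq:main2}
\end{align}
\end{theorem}

For the natural order these are the two statements of
\cite[Theorem~2.2]{Han}.  For general~$\pi$, identity \eqref{eq:main}
is \cite[Corollary~9.3]{Han}.

\subsection{The two ingredients}
The first ingredient is algebraic and does not mention forests.  In it
the set~$J$ is viewed as a multiset.

\begin{proposition}[balanced terms]\label{prop:balanced}
If $J\neq\varnothing$, then $\comp{\Delta_J}{J}=0$.
\end{proposition}

The second is an equality of words and uses no relation.  For
$a\in\setA$, let $\pi_a$ be the total order obtained from~$\pi$ by
moving~$a$ to the last place.

\begin{proposition}[last arc]\label{prop:last}
Let $b$ be acyclic on $J\neq\varnothing$, let $u$ be its last source in
the order~$\pi$, and put $a=b(u)$ and $b'=b|_{J\setminus u}$.  Then
\[
\Reg_\pi(b)=\Reg_{\pi_a}(b')\,\bw ua.
\]
\end{proposition}

\section{Basic properties of the Laplacian}\label{sec:lap}

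\subsection{Column determinants}
The following two facts are standard \cite{GLZ,FH,CFR}; the use of
Grassmann variables in the second goes back to Manin \cite{Manin}.

\begin{lemma}\label{lem:det}
Let $M=(M_{xa})_{x,a\in\setA}$ be a matrix over a ring, and let
$J\subseteq\setA$.

\textup{(i)} Let $D=\diag(d_x)$, where the $d_x$ commute with each
other and with the entries of~$M$, and put $d_X=\prod_{x\in X}d_x$.
Then
\[
\det\bigl((D-M)_J\bigr)=\sum_{L\subseteq J}(-1)^{|L|}\,
d_{J\setminus L}\det(M_L).
\]

\textup{(ii)} If $M$ is a Manin matrix and $J\neq\varnothing$, then
$\det(M_J)$ is unchanged when the last column of~$M_J$ is replaced by
the sum of all the columns of~$M_J$.
\end{lemma}

\begin{proof}
(i) Multiply out the term of a permutation~$\sigma$, and let $L$ be
the set of columns in which the entry of~$-M$ is chosen.  The product
vanishes unless $\sigma$ fixes $J\setminus L$ pointwise.  In that case
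$\sgn(\sigma)=\sgn(\sigma|_L)$, and the factors~$d_x$ can be moved to
the front.

(ii) Adjoin Grassmann variables $\psi_x$, $x\in J$, which commute with
the ring and satisfy $\psi_x^2=0$ and $\psi_x\psi_y=-\psi_y\psi_x$.
Put $\xi_a=\sum_{x\in J}\psi_xM_{xa}$.  For an arbitrary matrix and
$J=\{j_1<\dots<j_m\}$ we have
\[
\xi_{j_1}\cdots\xi_{j_m}=\psi_{j_1}\cdots\psi_{j_m}\det(M_J).
\]
For $x<y$, the coefficients of $\psi_x\psi_y$ in $\xi_a^2$ and in
$\xi_a\xi_c+\xi_c\xi_a$ are the two left-hand sides
of~\eqref{eq:manin}.  So for a Manin matrix the $\xi_a$ anticommute and
have square zero, and a product of them with a repeated factor
vanishes.  Hence the last factor~$\xi_{j_m}$ may be replaced by
$\xi_{j_1}+\dots+\xi_{j_m}$.
\end{proof}

\subsection{The Laplacian as a matrix of operators}
We work in the ring of $\mathbb{Z}$-linear maps $\calR\to\calR$.  Let
each biletter act by multiplication on the \emph{left}, and let $d_x$
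be multiplication by~$S_x$ on the \emph{right}.  The $d_x$ commute with
the biletters by associativity, and with each other by~\eqref{eq:S}.
Put $D=\diag(d_x)$ and
\[
\calL=D-\B.
\]
Two entries of~$\calL$ have the same commutator as the corresponding
entries of~$\B$, so $\calL$ is a Manin matrix.  Use
Lemma~\ref{lem:det}\,(i) first for $\calL=D-\B$, then for
$\B=D-\calL$, and apply the resulting operators to $1\in\calR$.  This
gives
\begin{align}
\det(\calL_J)\cdot1&=\Delta_J,\label{eq:op}\\
\det(\B_K)&=\sum_{G\subseteq K}(-1)^{|G|}\,\Delta_G\,S_{K\setminus G}.
\label{eq:inverse}
\end{align}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:balanced}}]
By Lemma~\ref{lem:det}\,(ii), $\det(\calL_J)$ is a signed sum of
products whose rightmost factor is $\sum_{a\in J}\calL_{xa}$ for some
$x\in J$.  In \eqref{eq:op} this factor acts first, and it sends~$1$ to
\[
S_x-\sum_{a\in J}\bw xa=\sum_{a\in\setA\setminus J}\bw xa.
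\]
The other factors are entries of~$\calL$, hence linear combinations of
left and right multiplications by biletters.  Therefore $\Delta_J$ is a
linear combination of biwords that have a bottom letter outside~$J$,
and none of these has bottom content~$J$.
\end{proof}

\section{The last arc of the regular form}\label{sec:reg}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:last}}]
Let $u_1,\dots,u_{t-1},u$ be the sources of~$b$ in the order~$\pi$, and
let $u,b(u),\dots,b^s(u)$ be the letters assigned to~$u$.  The sources
of~$b'$ are $u_1,\dots,u_{t-1}$ and possibly~$a$.  Being a value
of~$b$, the letter~$a$ is none of the~$u_i$, so $\pi_a$ lists these
letters as $u_1,\dots,u_{t-1},a$.  As $u$ is not a value of~$b$, each
letter of $J\setminus u$ has the same orbit under $b$ and~$b'$.  Thus
$u_1,\dots,u_{t-1}$ have the same chains in $\Reg_{\pi_a}(b')$ as in
$\Reg_\pi(b)$, and these chains come first in both words.

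The letters of $J\setminus u$ that remain to be assigned are
$b(u),\dots,b^s(u)$.  If $s=0$, there are none, and $\ch(u)=\bw ua$.
If $s>0$, they can only be assigned to~$a$, and the chain of~$a$ in
$\Reg_{\pi_a}(b')$ is $\ch(u)$ without its last biletter~$\bw ua$.  In
both cases the formula follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
By~\eqref{eq:inverse}, it suffices to prove~\eqref{eq:main}.  We use
induction on~$|J|$, for all orders~$\pi$ together.  For
$J=\varnothing$ both sides are~$1$.  Let $J\neq\varnothing$.  Both
sides are combinations of biwords of length~$|J|$, so we fix a
multiset~$\mu$ of $|J|$ letters and compare their components of bottom
content~$\mu$.  On the right, this component is the sum over the
acyclic maps whose multiset of values is~$\mu$.

Suppose first that every letter of~$J$ occurs in~$\mu$, so that
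$\mu=J$.  The left component is zero by
Proposition~\ref{prop:balanced}.  The right one is zero because an
acyclic map on~$J$ takes a value outside~$J$.

Otherwise, let $u$ be the last letter of~$J$, in the order~$\pi$, that
does not occur in~$\mu$.  The terms of~\eqref{eq:Delta} with $u\in L$
do not contribute, since $u$ is a bottom letter of every biword of
$\det(\B_L)$.  The other terms add up to $\Delta_{J\setminus u}\,S_u$,
since the row sums commute.  Hence
\begin{equation}\label{eq:step}
\comp{\Delta_J}{\mu}
=\sum_{a\in\setA}\bigl\langle\Delta_{J\setminus u}\,\bw ua\bigr\rangle_\mu
=\sum_{a\in\setA}\ \sum_{b':J\setminus u\to\setA\ \mathrm{acyclic}}
\bigl\langle\Reg_{\pi_a}(b')\,\bw ua\bigr\rangle_\mu,
\end{equation}
where, in the term indexed by~$a$, we have used the induction
hypothesis with the order~$\pi_a$.

Identify a pair $(a,b')$ with the map~$b$ on~$J$ that extends~$b'$ by
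$b(u)=a$.  The pairs kept in~\eqref{eq:step} are those for which the
multiset of values of~$b$ is~$\mu$.  For any map with these values, $u$
lies on no cycle, so the map is acyclic if and only if its restriction
to $J\setminus u$ is.  The sum therefore runs over the acyclic maps~$b$
on~$J$ with multiset of values~$\mu$.  The sources of such a map are
the letters of~$J$ missing from~$\mu$, and the last of them is~$u$.  By
Proposition~\ref{prop:last}, the term of~$b$ is $\Reg_\pi(b)$.
\end{proof}

\begin{example}\label{ex:step}
Take $r=5$, $J=\{1,2,3\}$, the natural order, and $\mu=\{1,4,5\}$.
Then $u=3$, and the terms $a=1,4,5$ of~\eqref{eq:step} give
\[
\comp{\Delta_J}{\mu}
=\Bigl(\bw{21}{54}+\bw{21}{45}\Bigr)\bw31
+\bw{12}{51}\bw34+\bw{12}{41}\bw35.
\]
These are the regular forms of the maps with $(b(1),b(2),b(3))$ equal
to $(4,5,1)$, $(5,4,1)$, $(5,1,4)$ and $(4,1,5)$.  The change of order
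is visible for $a=1$: there $\Delta_{\{1,2\}}$ is expanded with $2$
before~$1$, which places the arc leaving~$1$ next to the arc $3\to1$.
\end{example}

\section{Further consequences}\label{sec:cons}

\subsection{Other admissible orderings}
The induction allows much freedom in the choice of the leaf.  A
\emph{pruning rule}~$p$ selects a letter $p(X,h)\in X$ for every
nonempty $X\subseteq\setA$ and every biword~$h$; here $X$ stands for
the current set of leaves and $h$ for the word of the arcs already
deleted.  For an acyclic map~$b$ on~$J$, put $W_p(b,h)=1$ if
$J=\varnothing$, and otherwise
\[
W_p(b,h)=W_p\bigl(b|_{J\setminus u},\,\bw ua h\bigr)\,\bw ua,
\qquad u=p(\Src(b),h),\quad a=b(u).
\]
We write $W_p(b)$ when $h$ is empty.  Read from right to left, this
word lists the arcs of~$b$ in the order of their deletion.

\begin{theorem}\label{thm:prune}
For every pruning rule~$p$, every biword~$h$ and every
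$J\subseteq\setA$,
\[
\Delta_J=\sum_{b:J\to\setA\ \mathrm{acyclic}}W_p(b,h).
\]
\end{theorem}

\begin{proof}
Repeat the induction of Section~\ref{sec:proof}, for all~$h$ together.
If the set~$X$ of letters of~$J$ missing from~$\mu$ is nonempty, take
$u=p(X,h)$.  In the term of~\eqref{eq:step} indexed by~$a$, use the
induction hypothesis with the biword $\bw ua h$.  Every map~$b$ that
is kept has $\Src(b)=X$, so its term is $W_p(b,h)$ by definition.
\end{proof}

The rule $p(X,h)=\min X$ gives the reversed Pr\"ufer order
\cite{Prufer}, shown to be admissible in \cite[Section~9.2]{Han}.  For
an ordering not treated there, call \emph{height} of~$v$ the length of
a longest path of the original forest ending at~$v$.  The height of a
current leaf can be read from~$h$, and a remaining letter of least
height is always a current leaf.  So deleting the letters in
increasing lexicographic order of (height, label), as in another of
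Neville's codes \cite{Neville,CFP}, is achieved by a pruning rule.
Consequently \eqref{eq:main} also holds with the arcs $\bw{v}{b(v)}$ of
each forest sorted by decreasing height of~$v$, ties being broken by
decreasing~$v$.

\subsection{The path expansion}
We finally recover \cite[Theorem~2.4]{Han}.  The factorization of
words used below is the one observed for the Pr\"ufer order in
\cite[Section~9.2]{Han}, where the deduction runs in the opposite
direction.

\begin{corollary}\label{cor:path}
For every $u\in J$,
\[
\Delta_J=\sum\bw{v_s}{\beta}\bw{v_{s-1}}{v_s}\cdots\bw{v_0}{v_1}\,
\Delta_{J\setminus\{v_0,\dots,v_s\}},
\]
summed over all $\beta\in\setA\setminus J$ and all sequences
$v_0=u,v_1,\dots,v_s$ of distinct letters of~$J$, with $s\ge0$.
\end{corollary}

\begin{proof}
Let $p(X,h)=\min(X\setminus u)$ for $X\neq\{u\}$.  Given an acyclic
map~$b$ on~$J$, let $V=\{v_0,\dots,v_s\}$ be the orbit of~$u$, with
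$v_i=b^i(u)$, and put $\beta=b(v_s)$.  For $G\subseteq J\setminus V$,
the sources of $b|_{V\cup G}$ other than~$u$ are exactly the sources
of~$b|_G$, and there is at least one if $G\neq\varnothing$.  So $p$
first deletes $J\setminus V$, in the same order as for
$b|_{J\setminus V}$, and then $v_0,\dots,v_s$.  That is,
\[
W_p(b)=\bw{v_s}{\beta}\bw{v_{s-1}}{v_s}\cdots\bw{v_0}{v_1}\,
W_p(b|_{J\setminus V}).
\]
Once $v_0,\dots,v_s$ and~$\beta$ are fixed, $b|_{J\setminus V}$ is an
arbitrary acyclic map on $J\setminus V$.  Sum over~$b$ and apply
Theorem~\ref{thm:prune} to $J$ and to each $J\setminus V$.
\end{proof}

\section*{Use of AI}
The proof was found, and this text written, by the AI assistant Claude
(Anthropic).

\begin{thebibliography}{99}

\bibitem{CFP}
S.~Caminiti, I.~Finocchi, and R.~Petreschi, \emph{On coding labeled
trees}, Theoret. Comput. Sci. \textbf{382} (2007), 97--108.

\bibitem{CF}
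P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation
et r\'earrangements}, Lecture Notes in Math., vol.~85, Springer, 1969.

\bibitem{CFR}
A.~Chervov, G.~Falqui, and V.~Rubtsov, \emph{Algebraic properties of
Manin matrices~1}, Adv. in Appl. Math. \textbf{43} (2009), 239--315.

\bibitem{FF}
D.~Foata and A.~Fuchs, \emph{R\'earrangements de fonctions et
d\'enombrement}, J. Combinatorial Theory \textbf{8} (1970), 361--375.

\bibitem{FH}
D.~Foata and G.-N. Han, \emph{A new proof of the
Garoufalidis--L\^e--Zeilberger quantum MacMahon Master Theorem},
J. Algebra \textbf{307} (2007), 424--431.

\bibitem{GLZ}
S.~Garoufalidis, T.~T.~Q. L\^e, and D.~Zeilberger, \emph{The quantum
MacMahon Master Theorem}, Proc. Natl. Acad. Sci. USA \textbf{103}
(2006), 13928--13931; section numbers refer to arXiv:math/0303319.

\bibitem{HL}
P.~H. Hai and M.~Lorenz, \emph{Koszul algebras and the quantum MacMahon
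master theorem}, Bull. Lond. Math. Soc. \textbf{39} (2007), 667--676.

\bibitem{Han}
G.-N. Han, \emph{A right-quantum matrix-tree theorem}, preprint, 2026,
arXiv:2611.40123.

\bibitem{Kirchhoff}
G.~Kirchhoff, \emph{Ueber die Aufl\"osung der Gleichungen, auf welche
man bei der Untersuchung der linearen Vertheilung galvanischer Str\"ome
gef\"uhrt wird}, Ann. Phys. Chem. \textbf{72} (1847), 497--508.

\bibitem{KP}
M.~Konvalinka and I.~Pak, \emph{Non-commutative extensions of the
MacMahon Master Theorem}, Adv. Math. \textbf{216} (2007), 29--61.

\bibitem{Manin}
Yu.~I. Manin, \emph{Quantum groups and non-commutative geometry},
Centre de Recherches Math\'ematiques, Universit\'e de Montr\'eal, 1988.

\bibitem{Moon}
J.~W. Moon, \emph{Counting labelled trees}, Canadian Mathematical
Monographs, no.~1, Canadian Mathematical Congress, 1970.

\bibitem{Neville}
E.~H. Neville, \emph{The codifying of tree-structure}, Proc. Cambridge
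Philos. Soc. \textbf{49} (1953), 381--385.

\bibitem{Prufer}
H.~Pr\"ufer, \emph{Neuer Beweis eines Satzes \"uber Permutationen},
Arch. Math. Phys. \textbf{27} (1918), 142--144.

\bibitem{Renyi}
A.~R\'enyi, \emph{On the enumeration of trees}, Combinatorial
Structures and their Applications, Gordon and Breach, 1970,
pp.~355--360.

\bibitem{Tutte}
W.~T. Tutte, \emph{The dissection of equilateral triangles into
equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{44}
(1948), 463--482.

\end{thebibliography}

\end{document}
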